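\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\GF}{\operatorname{GF}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\zz}{\mathbf{z}}

\begin{document}

\title[A short proof of the exponential principle]
{A short proof of the exponential principle for decomposable functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multisort species, composition operator, exponential formula}
\subjclass[2020]{Primary 05A15; Secondary 05A19}

\begin{abstract}
Cameron, Krattenthaler and M\"uller proved that the exponential formula,
refined by the number of components, holds for weighted multisort species
whose composition obeys one axiom. We obtain their results, in full
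generality, from two short lemmas and one double count. The argument needs
no form of associativity or commutativity, no base points, and no
differential equations.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{exponential formula} says that, if labelled objects are assembled
from components, then their exponential generating function is obtained by
exponentiating that of the components. In the standard accounts
\cite{BLL,Joyal}, \cite[Ch.~5]{Stanley}, the components are part of the
data. Dress and M\"uller \cite{DM} took instead a species with a rule for
composing two objects, declared an object to be indecomposable if it is not
a proper composite, and based the formula on two axioms, (D1) and (D2).
Cameron, Krattenthaler and M\"uller \cite{CKM} extended this theory to
weighted multisort species and showed that (D1) alone is enough.

The difficulty is that (D1) speaks only of the \emph{images} of the
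composition maps. The composition need not be associative or commutative, so
one cannot simply factor an object into an unordered set of indecomposable
ones. The proof in \cite[Secs.~3--6]{CKM}, the only one known to us in this
generality, first establishes commutativity and associativity for images.
It then decomposes objects with respect to a base point, and solves a system
of differential equations. To keep track of the number of components, it
goes on to show that all bracketings of $m$ factors have the same image,
both for arbitrary and for indecomposable factors, and solves a second
system. Altogether there are fourteen auxiliary results.

The purpose of this note is to show that factors never have to be
rearranged. We attach to each object its \emph{blocks}, the minimal
non-empty sets of labels that can be split off from it. Read one element at
a time, (D1) shows that the blocks of a composite are those of its two
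factors. It follows that an object with $k$ blocks has exactly $k$
factorisations with an indecomposable left factor, and counting these gives
both main theorems of \cite{CKM} at once. Axiom~(D2), which asks that the
number of components be well defined, holds because this number is the
number of blocks. In \cite{CKM}, (D2) is deduced by comparing generating
functions, and a structural proof is asked for at the beginning of
Section~6 of that paper.

Some ingredients have precedents. A smallest set that can be split off and
contains a given base point is used in the proof of \cite[Lemma~12]{CKM},
and our treatment of the empty set adapts the proof of
\cite[Lemma~5]{CKM}. Counting objects with one distinguished component is a
classical device. What we add is Lemma~\ref{lem:blocks}, which makes this
device available directly from (D1). Decomposition theorems from related
axioms were obtained by Menni \cite{Menni} for commutative monoids in
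symmetric monoidal categories, by Poinsot, Duchamp, Goodenough and Penson
\cite{PDGP} for partial semigroups, and by Marberg \cite{Marberg} for
strongly self-dual Hopf monoids. These theorems concern products that are
associative and commutative on elements, and so they do not cover the
present setting.

Section~\ref{sec:setup} contains the definitions and statements. The two
lemmas are in Section~\ref{sec:aux}, and the double count is in
Section~\ref{sec:proofs}. No outside result is used in these proofs.
Section~\ref{sec:illust} gives two illustrations.

\section{Set-up and main results}\label{sec:setup}

The hypotheses are those of \cite[Sec.~2]{CKM}, in lighter notation. Fix a
positive integer $r$. We regard an $r$-tuple of finite sets as a single
finite set $\Omega$ of \emph{labels}, each of which has one of $r$
\emph{sorts}. The \emph{type} of $\Omega$ is $\nn=(n_1,\dots,n_r)$, where
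$n_i$ is the number of labels of sort~$i$. Bijections between sets of labels
are always required to preserve sorts. An \emph{$r$-sort species} is a
functor $F$ that assigns a finite set $F[\Omega]$ of \emph{objects} to each
$\Omega$, and a bijection $F[f]\colon F[\Omega]\to F[\Omega']$ to each
bijection $f\colon\Omega\to\Omega'$.

Suppose that, for all disjoint $A$ and $B$, we have an \emph{injective} map
\[
\eta_{A,B}\colon F[A]\times F[B]\to F[A\amalg B],
\qquad (u,v)\mapsto u\cdot v,
\]
and that these maps are natural, in the sense that
\begin{equation}\label{eq:nat}
F[f](u\cdot v)=F[f|_A](u)\cdot F[f|_B](v)
\end{equation}
for every bijection $f$ with domain $A\amalg B$. For $U\subseteq F[A]$ and
$V\subseteq F[B]$, write $U\cdot V$ for $\eta_{A,B}(U\times V)$. The family
$\eta=(\eta_{A,B})$ is a \emph{composition operator} if it satisfies the
following axiom.

\medskip
(D1) \emph{Whenever $A\amalg B=C\amalg D$, we have}
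\begin{multline*}
\bigl(F[A]\cdot F[B]\bigr)\cap\bigl(F[C]\cdot F[D]\bigr)\\
=\bigl(F[A\cap C]\cdot F[A\cap D]\bigr)\cdot
 \bigl(F[B\cap C]\cdot F[B\cap D]\bigr).
\end{multline*}

A species is \emph{decomposable} if it has a composition operator and at
least one object. An object $x\in F[\Omega]$ is \emph{indecomposable} if
$\Omega\ne\emptyset$ and $x$ lies in none of the sets
$F[A]\cdot F[\Omega-A]$ with $\emptyset\ne A\subsetneq\Omega$. The set of
indecomposable objects in $F[\Omega]$ is denoted by $F_\eta[\Omega]$.

Let $\Lambda$ be a commutative ring containing $\mathbb Q$. A
\emph{$\Lambda$-weight} on $(F,\eta)$ is a family of maps
$w\colon F[\Omega]\to\Lambda$ such that

\medskip
(W0) $w(x)=1$ for $x\in F[\emptyset]$;

\smallskip
(W1) $w(F[f](x))=w(x)$ for $x\in F[\Omega]$ and every bijection
$f\colon\Omega\to\Omega'$;

\smallskip
(W2) $w(u\cdot v)=w(u)w(v)$ for $u\in F_\eta[A]$ and $v\in F[B]$, with $A$
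and $B$ disjoint.

\medskip\noindent
Note that (W2) is required only when the left factor is indecomposable.
For $X\subseteq F[\Omega]$, put $w(X)=\sum_{x\in X}w(x)$. If $G$ is any
family of subsets $G[\Omega]\subseteq F[\Omega]$, its generating function is
\[
\GF_G(\zz)=\sum_{\nn}w\bigl(G[\Omega_\nn]\bigr)\frac{\zz^\nn}{\nn!},
\]
where $\Omega_\nn$ has the labels $1,\dots,n_i$ in sort $i$, and where
$\zz^\nn=z_1^{n_1}\cdots z_r^{n_r}$ and $\nn!=n_1!\cdots n_r!$.

\begin{theorem}[{\cite[Theorem~1]{CKM}}]\label{thm:main1}
Let $F$ be a decomposable $r$-sort species with composition operator $\eta$,
and let $w$ be a $\Lambda$-weight on $(F,\eta)$. Then
\[
\GF_F(\zz)=\exp\bigl(\GF_{F_\eta}(\zz)\bigr).
\]
\end{theorem}

The objects ``with $k$ components'' are defined recursively. Put
$F_\eta^{(0)}[\emptyset]=F[\emptyset]$ and
$F_\eta^{(0)}[\Omega]=\emptyset$ for $\Omega\ne\emptyset$, and let
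\begin{equation}\label{eq:Fk}
F_\eta^{(k)}[\Omega]=\bigcup_{A\subseteq\Omega}
F_\eta[A]\cdot F_\eta^{(k-1)}[\Omega-A],\qquad k\ge1.
\end{equation}
The disjointness in the next statement is Axiom~(D2) of \cite{DM}.

\begin{proposition}[{\cite[Propositions~2 and~3]{CKM}}]\label{prop:disj}
Let $F$ be a decomposable $r$-sort species with composition operator $\eta$.
Then each $F[\Omega]$ is the disjoint union of the sets
$F_\eta^{(k)}[\Omega]$, $k\ge0$.
\end{proposition}

We may therefore let a further variable $y$ record the number of components:
\[
\widetilde{\GF}_F(\zz,y)=\sum_{k\ge0}y^k\,\GF_{F_\eta^{(k)}}(\zz).
\]

\begin{theorem}[{\cite[Theorem~4]{CKM}}]\label{thm:main2}
With $F$, $\eta$ and $w$ as in Theorem~\textup{\ref{thm:main1}},
\[
\widetilde{\GF}_F(\zz,y)=\exp\bigl(y\,\GF_{F_\eta}(\zz)\bigr)
=\bigl(\GF_F(\zz)\bigr)^y.
\]
\end{theorem}

\section{Auxiliary results}\label{sec:aux}

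From now on, $F$ is decomposable with composition operator $\eta$. We say
that a set $C\subseteq\Omega$ \emph{splits} the object $x\in F[\Omega]$ if
$x\in F[C]\cdot F[\Omega-C]$.

\begin{lemma}\label{lem:split}
\textup{(i)} Let $u\in F[A]$, $v\in F[B]$, and $C\subseteq A\amalg B$. Then
$C$ splits $u\cdot v$ if and only if $A\cap C$ splits $u$ and $B\cap C$
splits $v$.

\textup{(ii)} Every $x\in F[\Omega]$ is split by $\Omega$ and by
$\emptyset$. Moreover, $|F[\emptyset]|=1$.
\end{lemma}

\begin{proof}
(i) Let $D$ be the complement of $C$ in $A\amalg B$. Then $u\cdot v$ lies in
the left-hand side of (D1) if and only if $C$ splits it. Since $\eta_{A,B}$
is injective, $u\cdot v$ lies in the right-hand side if and only if
$A\cap C$ splits $u$ and $B\cap C$ splits~$v$.

(ii) Transport $x$ to an object $x'$ on a disjoint copy $\Omega'$ of
$\Omega$. As $\Omega$ splits $x\cdot x'$, it splits $x$, by (i). As
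$\Omega'$ splits $x'\cdot x$, the set $\Omega\cap\Omega'=\emptyset$ splits
$x$, again by (i). Since $F$ has at least one object, it follows that
$F[\emptyset]\ne\emptyset$. Finally, $|F[\emptyset]|^2\le|F[\emptyset]|$
because $\eta_{\emptyset,\emptyset}$ is injective.
\end{proof}

A \emph{block} of $x\in F[\Omega]$ is a set that is minimal, under
inclusion, among the non-empty sets splitting $x$. Let $c(x)$ be the number
of blocks of $x$. Since $\Omega$ splits $x$, we have $c(x)=0$ if and only if
$\Omega=\emptyset$. For the same reason, $x$ is indecomposable if and only
if $\Omega$ is a block of $x$, and in that case $c(x)=1$.

\begin{lemma}\label{lem:blocks}
Let $u\in F[A]$ and $v\in F[B]$, with $A$ and $B$ disjoint. The blocks of
$u\cdot v$ are the blocks of $u$ together with the blocks of $v$. In
particular, $c(u\cdot v)=c(u)+c(v)$, and $u$ is indecomposable if and only
if $A$ is a block of $u\cdot v$.
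\end{lemma}

\begin{proof}
By Lemma~\ref{lem:split}(i), the sets splitting $u\cdot v$ are the unions
$S\amalg T$, where $S$ splits $u$ and $T$ splits $v$. By
Lemma~\ref{lem:split}(ii), either part may be replaced by $\emptyset$. Hence
such a union is a block exactly when one part is empty and the other is a
block of the corresponding factor. For the last assertion, note that the
blocks of $v$ are non-empty subsets of $B$, so that $A$ is a block of
$u\cdot v$ if and only if it is a block of $u$.
\end{proof}

\section{Proofs of Proposition~\ref{prop:disj} and of
Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proofs}

Given $x\in F[\Omega]$, consider the triples $(A,u,v)$ with
\begin{equation}\label{eq:triple}
A\subseteq\Omega,\qquad u\in F_\eta[A],\qquad v\in F[\Omega-A],
\qquad u\cdot v=x.
\end{equation}
By injectivity, each set $A$ that splits $x$ determines exactly one pair
$(u,v)$ in $F[A]\times F[\Omega-A]$ with $u\cdot v=x$. By
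Lemma~\ref{lem:blocks}, this $u$ is indecomposable precisely when $A$ is a
block of $x$, and then $c(x)=1+c(v)$. Thus:

\medskip
$(*)$ \emph{There are exactly $c(x)$ triples \eqref{eq:triple}, and each of
them has $c(v)=c(x)-1$.}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:disj}}]
We show by induction on $k$ that
\begin{equation}\label{eq:level}
F_\eta^{(k)}[\Omega]=\{x\in F[\Omega]: c(x)=k\}.
\end{equation}
For $k=0$ this was noted before Lemma~\ref{lem:blocks}. Let $k\ge1$. By
\eqref{eq:Fk} and the inductive hypothesis, $x$ lies in
$F_\eta^{(k)}[\Omega]$ if and only if it has a triple \eqref{eq:triple} with
$c(v)=k-1$. By $(*)$, this happens if and only if $c(x)=k$.
\end{proof}

\begin{proof}[Proof of Theorems~\textup{\ref{thm:main1}}
and~\textup{\ref{thm:main2}}]
Let $k\ge1$. By $(*)$ and \eqref{eq:level}, the map
$(A,u,v)\mapsto u\cdot v$ sends the triples with $A\subseteq\Omega$,
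$u\in F_\eta[A]$ and $v\in F_\eta^{(k-1)}[\Omega-A]$ onto
$F_\eta^{(k)}[\Omega]$, and it takes each value exactly $k$ times. Hence,
by (W2),
\begin{equation}\label{eq:count}
k\,w\bigl(F_\eta^{(k)}[\Omega]\bigr)=\sum_{A\subseteq\Omega}
w\bigl(F_\eta[A]\bigr)\,w\bigl(F_\eta^{(k-1)}[\Omega-A]\bigr).
\end{equation}

If $f$ is a bijection, then \eqref{eq:nat}, applied to $f$ and $f^{-1}$,
shows that $C$ splits $x$ if and only if $f(C)$ splits $F[f](x)$. So $F[f]$
preserves indecomposability and the number of blocks. By (W1), each of the
total weights in \eqref{eq:count} therefore depends only on the type of its
set of labels. Since $\Omega_\nn$ has $\nn!/(\mm!\,(\nn-\mm)!)$ subsets of
type $\mm$, Equation~\eqref{eq:count} says that
\[
k\,\GF_{F_\eta^{(k)}}=\GF_{F_\eta}\,\GF_{F_\eta^{(k-1)}}.
\]
We have $\GF_{F_\eta^{(0)}}=1$ by Lemma~\ref{lem:split}(ii) and (W0), and so
\[
\GF_{F_\eta^{(k)}}=\frac1{k!}\bigl(\GF_{F_\eta}\bigr)^k,\qquad k\ge0.
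\]
The series $\GF_{F_\eta}$ has no constant term, so we may multiply by $y^k$
and sum over $k$. This gives $\widetilde{\GF}_F=\exp(y\,\GF_{F_\eta})$. In
view of Proposition~\ref{prop:disj}, the case $y=1$ is
Theorem~\ref{thm:main1}. Consequently
$(\GF_F)^y=\exp(y\log\GF_F)=\exp(y\,\GF_{F_\eta})$, which completes the
proof of Theorem~\ref{thm:main2}.
\end{proof}

\section{Illustrations: Two examples}\label{sec:illust}

The first example shows what blocks are in a familiar case. The second shows
how little the hypotheses guarantee about individual objects.

\begin{example}[\textsc{Bipartite graphs}]
As in \cite[Example~1]{CKM}, let $r=2$, let $F[\Omega]$ consist of the
simple graphs on $\Omega$ in which every edge joins labels of different
sorts, and let $\eta$ be the disjoint union. A set splits a graph if and
only if no edge leaves it, so the blocks are the vertex sets of the
connected components. Equation~\eqref{eq:count} counts, in two ways, the
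graphs with $k$ components of which one is distinguished.
\end{example}

\begin{example}[\textsc{Binary words}]
This is a variant of \cite[Example~3]{CKM}. Let $r=1$, let $F[\Omega]$ be
the set of words of length $|\Omega|$ in the letters $0$ and $1$, and let
every $F[f]$ be the identity. If $u$ has length~$1$, let $u\cdot v$ be the
concatenation of $u$ and $v$. Otherwise, let it be the concatenation with
$0$ and $1$ interchanged throughout. The maps $\eta_{A,B}$ are natural and
bijective, so both sides of (D1) equal $F[A\amalg B]$. Every set of labels
splits every word on a set containing it. Hence the blocks are the
singletons, and the indecomposable words are those of length~$1$. Giving the
weight $t^j\in\mathbb Q[t]$ to a word with $j$ ones satisfies (W0)--(W2),
and Theorem~\ref{thm:main2} yields $\widetilde{\GF}_F(z,y)=e^{y(1+t)z}$.

Here we have
\[
0\cdot1\ne1\cdot0,\qquad 0\cdot(0\cdot0)=000,\qquad (0\cdot0)\cdot0=111.
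\]
So the composition is neither commutative nor associative, and the last
equation shows that the weight need not be multiplicative when the left
factor is decomposable.

Moreover, $F$ is not isomorphic to the species $E(G)$ of sets of
$G$-structures, for any~$G$. Indeed, $G$ would have two structures on a
singleton. The transposition of a two-element set would then move an
$E(G)$-structure that uses both of them, whereas it moves no object of $F$.
Thus Theorem~\ref{thm:main1} does not in general come from an isomorphism of
species. In particular, as anticipated at the end of \cite[Sec.~9]{CKM}, not
every composition operator arises from the twisting construction on $E(G)$
given there.
\end{example}

\end{document}
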